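\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\newcommand{\id}{{\rm{id}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quantum Zeno effect for arbitrary operations]{Quantum Zeno effect for arbitrary operations in infinite dimensions}
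\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In infinite dimensions, the known forms of the quantum Zeno effect impose a spectral, mixing or ergodicity condition on the repeated quantum operation. We remove this condition. For an arbitrary operation and a Markovian evolution with integrable time dependence we construct an effective master equation. In the trace-preserving case it describes the limit of frequent interceptions if and only if its solution has unit trace. This is always so for Hamiltonian dynamics that starts in an invariant state, and it is so for all open dynamics precisely if the operation is mean ergodic. Unbounded generators are allowed whenever the effective equation has a regular solution. For mixing operations we also prove an error bound of optimal order for every speed of mixing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
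A quantum system that is measured often enough cannot leave the subspace singled out by the measurement. This is the quantum Zeno effect, established in \cite{Misra.1977} and observed for instance in \cite{Itano.1990}. M\"obus and Wolf \cite{Moebus.2019} extended it to master equations
$$\partial_t\rho(t)=\cL_t\big(\rho(t)\big),\qquad \rho(0)=\rho_0,$$
that are intercepted by a quantum operation $M$. Their theorem requires bounded generators, Lipschitz continuity in $t$, and that the spectrum of $M$ consists of a discrete eigenvalue $1$ and a part strictly inside the unit disc.

In this paper, we let $M$ be any quantum operation, ask only for integrability in $t$, and admit unbounded generators. To every $M$ we associate a projection $E$ onto the closed span of its peripheral eigenvectors, a compact group $G$ acting on this span, and the Zeno equation
$$\partial_t\tilde\rho(t)=\tilde\cL_t\big(\tilde\rho(t)\big),\quad\tilde\rho(0)=E(\rho_0)\quad\text{with }\tilde\cL_t=\int_G g^{-1}E\cL_t\,g\;dg.$$
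If $M^k\to P$, then $E=P$, $G$ is trivial, and this is the equation of \cite{Moebus.2019}. Let $T_n$ be the evolution over $[0,\tau]$ with $n$ interceptions. For trace-preserving maps and, say, an $M$-invariant initial state, our main result (Thm.\ref{thm:2}) gives the exact asymptotic error
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\norm{T_n(\rho_0)-M^n\big(\tilde\rho(\tau)\big)}_1=1-\tr{\tilde\rho(\tau)}.
\end{equation}
For Hamiltonian dynamics the right-hand side vanishes whatever $M$ is. It vanishes for all open dynamics if and only if the Ces\`aro means of $M$ converge strongly. For unbounded generators we assume that the Zeno equation has a solution in their domain, and we show by an example that a domain condition is needed.

We compare with the closest earlier work. In finite dimensions, arbitrary operations are treated in \cite{Li.2013} for Hamiltonian and in \cite{Burgarth.2020} for Lindblad dynamics. In infinite dimensions, Becker, Datta and Salzmann \cite{Becker.2021} allowed finitely many isolated peripheral eigenvalues and, for bounded time-independent generators, replaced the gap by strong convergence of $M^k$. Salzmann \cite{Salzmann.2024} made the latter result quantitative. Unbounded generators appear in \cite{Becker.2021,Moebus.2023,Moebus.2024}, with the optimal rate $1/n$ in \cite{Moebus.2023} and with time dependence in \cite{Moebus.2024}, in each case under a spectral condition on $M$. The works \cite{Bernad.2016,Zimboras.2018} permit infinite peripheral spectrum, but assume that an ergodic mean of the generator exists in the norm topology. None of these conditions on $M$ is needed for Eq.(\ref{eq:intro}). In addition, Thm.\ref{thm:3} improves the rate $\log(n)/n$ obtained in \cite{Salzmann.2024} for photon loss to $1/n$. For the continuous, strong damping version of that example, a bound without logarithm is given in \cite{Winczewski.2026}.

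Our proof builds on Kurtz's averaging method \cite{Kurtz.1973}. The special case of a mean ergodic $M$, a constant generator and an invariant initial state is the discrete-time counterpart of his theorem, and we do not claim it as new. The step beyond it comes from complete positivity: ergodic means always converge on the operators that a Hamiltonian produces from an invariant state to first order, and the remaining contribution of an open evolution is positive, so that its size can be read off from a trace.

\section{Preliminaries}\label{sec:prelim}
We first fix the framework and then construct the objects that replace the spectral projector of \cite{Moebus.2019}. Let $\cH$ be a complex separable Hilbert space, $\cT$ the space of trace-class operators on $\cH$ with norm $\norm{\cdot}_1$, and $\norm{\cdot}_2$ the Hilbert--Schmidt norm. A \emph{quantum operation} is a completely positive, trace-non-increasing map on $\cT$. It is a contraction, and it is called a \emph{channel} if it preserves the trace. Strong convergence of maps on $\cT$ means pointwise convergence in trace norm, and vector-valued integrals are Bochner integrals. For $0\leq y\in\cT$ and an orthogonal projection $e$, the Cauchy--Schwarz inequality gives
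\begin{equation}\label{eq:gentle}
\norm{y-eye}_1\leq 2\big(\tr{y}\,\tr{(\1-e)y}\big)^{1/2}.
\end{equation}

The free evolution is a jointly strongly continuous family of quantum operations $T_{[t,s]}$, $0\leq s\leq t\leq\tau$, with $T_{[t,t]}=\id$ and $T_{[t,r]}T_{[r,s]}=T_{[t,s]}$. Its generators are linear maps $\cL_t:\cY\to\cT$ on a Banach space $\cY\subseteq\cT$ with $\norm{\cdot}_1\leq\norm{\cdot}_\cY$. We assume that there is an integrable function $\ell$ such that, for all $y\in\cY$, the map $t\mapsto\cL_ty$ is measurable and
\begin{equation}\label{eq:generator}
\norm{\cL_ty}_1\leq\ell(t)\norm{y}_\cY,\qquad T_{[t,s]}y-y=\int_s^tT_{[t,r]}\cL_ry\;dr.
\end{equation}
We speak of \emph{bounded generators} if $\cY=\cT$ with the trace norm. This contains the setting of \cite{Moebus.2019}. Every strongly continuous semigroup of operations is covered as well, with $\cY$ the domain of its generator in the graph norm. We call the evolution \emph{closed} if $T_{[t,s]}(x)=U_{t,s}xU_{t,s}^*$ for unitaries with $U_{t,s}\to\1$ strongly as $t\downarrow s$. With $h:=\tau/n$ and $t_k:=kh$, the intercepted evolution is the time-ordered product
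$$T_n:=MT_{[t_n,t_{n-1}]}\cdots MT_{[t_1,t_0]}.$$

From now on, $M(x)=\sum_iK_ixK_i^*$ is an arbitrary quantum operation. Let $\sigma:=\sum_{j\geq1}2^{-j}\sigma_j$ for a sequence $(\sigma_j)$ that is dense in the set of invariant states, and $\sigma:=0$ if there is no invariant state. Let $p$ be the support projection of $\sigma$ and $q:=\1-p$. Every invariant state is supported in $p$, and $qM(\sigma)q=0$ implies $qK_ip=0$. Hence $M$ leaves $p\cT p$ invariant, and
\begin{equation}\label{eq:triangular}
qM^k(x)q=qM^k(qxq)q,\qquad M^*(q)\leq q.
\end{equation}
The operators $M^{*k}(q)$ therefore decrease to a limit $Q$ with $0\leq Q\leq q$ and $M^*(Q)=Q$. We interpret
$$\tr{Q\rho}=\lim_{k\to\infty}\tr{qM^k(\rho)}$$
as the probability that the state $\rho$ escapes under repeated application of $M$. For a channel, $\1-Q$ is the absorption operator of $p$ studied in \cite{Carbone.2021}. A \emph{peripheral eigenvector} is an $x\in\cT\setminus\{0\}$ with $Mx=\lambda x$ and $|\lambda|=1$. Let $\cR$ be the closed span of these vectors and $m:=M|_\cR$. Finally, $M$ is \emph{mean ergodic} if $\frac1N\sum_{k=0}^{N-1}M^k$ converges strongly.

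We use the Jacobs--de~Leeuw--Glicksberg theorem in the following form (cf.~\S2.4 in \cite{Krengel.1985}). Let $S$ be a contraction on a Banach space all of whose orbits are relatively norm compact. Then the strong closure of $\{S^k\}_{k\geq0}$ contains a projection whose range is the closed span of the peripheral eigenvectors and whose kernel is $\{x\,|\,S^kx\to0\}$. On this range, the strong closure of the powers of $S$ is a compact abelian group.

\begin{lemma}\label{lem:structure} Every quantum operation $M$ has the following properties.
\begin{enumerate}[(i)]
\item $\cR\subseteq p\cT p$, and the strong closure $G$ of $\{m^k\}_{k\geq0}$ is a compact metrizable abelian group of isometries of $\cR$ that preserve positivity and the trace.
\item There is a quantum operation $E$ that projects onto $\cR$, commutes with $M$ and satisfies $E\big(qM^k(x)q\big)\to0$ for all $x\in\cT$. If $M$ is a channel, then $\tr{x}=\tr{Ex}+\tr{Qx}$.
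\item Every state $\rho$ satisfies $\tr{Q\rho}\leq\lim_k\norm{M^k(\rho-E\rho)}_1\leq2\,\tr{Q\rho}^{1/2}$.
\item $M$ is mean ergodic if and only if $Q=0$.
\end{enumerate}
\end{lemma}
Parts of this are known: criterion (iv) goes back to \cite{Frigerio.1982}, and in finite dimensions the first step of the proof is in \cite{Burgarth.2007}. We give a full proof since we need the statement without any assumption on $M$.
\begin{proof}
(i) Let $Mx=\lambda x$ with $|\lambda|=1$ and polar decomposition $x=u|x|$. Put
$$B:=\begin{pmatrix}M(|x^*|)&\lambda x\\ \bar\lambda x^*&M(|x|)\end{pmatrix},\qquad V:=\begin{pmatrix}\lambda u\\-\1\end{pmatrix}.$$
Complete positivity gives $B\geq0$, while $V^*BV=u^*M(|x^*|)u-2|x|+M(|x|)$ has non-positive trace. So $BV=0$, and the second row of this identity reads $M(|x|)=|x|$. Thus $xq=0$. The same argument for $x^*$ gives $qx=0$.

Let $p_j\uparrow p$ be finite-rank spectral projections of $\sigma$. By Eq.(\ref{eq:gentle}), $p_jyp_j\to y$ uniformly on the $M$-invariant set $\{y\,|\,0\leq y\leq\sigma\}$, which is therefore compact. Its span contains every $p_j\cT p_j$ and so is dense in $p\cT p$. Hence all orbits in $p\cT p$ are relatively compact. The quoted theorem yields the group $G$ and a projection $E_0:p\cT p\to\cR$. The group is metrizable since $\cR$ is separable. From $\tr{\sigma(\1-M^*(\1))}=0$ we see that $M$ preserves the trace on $p\cT p$. For $g\in G$, the map $gE_0$ is a strong limit of powers of $M$ on $p\cT p$, so it is completely positive and trace-preserving.

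(ii) Consider the quantum operations $\Lambda_k(x):=m^{-k}E_0\big(pM^k(x)p\big)$. Each of them projects onto $\cR$ and agrees with $E_0$ on $p\cT p$. We claim that
\begin{equation}\label{eq:offdiag}
\Lambda_k(pxq)=\Lambda_k(qxp)=0.
\end{equation}
Indeed, for $b\in\cB(\cH)$ the operator $a:=\Lambda_k^*(b)$ satisfies $a=\Lambda_k^*(a)=\Lambda_k^*(pap)$. The Kadison--Schwarz inequality gives $a^*a\leq\Lambda_k^*(pa^*pap)$, and $\Lambda_k\sigma=\sigma$ then gives $\tr{\sigma a^*a}\leq\tr{\sigma a^*pa}$. So $qap=0$, which means $\tr{b\Lambda_k(pxq)}=0$. The second identity follows by taking adjoints.

By Eq.(\ref{eq:offdiag}), $(\Lambda_1-\Lambda_0)(x)=\Lambda_1(qxq)$ defines a positive map. Since $\Lambda_{k+j}=m^{-k}\Lambda_jM^k$, all differences $\Lambda_{k+1}-\Lambda_k$ are positive. For $x\geq0$ the sequence $\Lambda_kx$ is thus increasing with bounded trace, so that the strong limit
$$E:=\lim_{k\to\infty}\Lambda_k$$
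exists. It is a quantum operation that projects onto $\cR$, extends $E_0$ and satisfies Eq.(\ref{eq:offdiag}). Letting $j\to\infty$ gives $E=m^{-k}EM^k$. Therefore $E$ commutes with $M$, and
\begin{equation}\label{eq:Etail}
E\big(qM^k(x)q\big)=E\big(M^k(x)-pM^k(x)p\big)=m^k(E-\Lambda_k)x\to0.
\end{equation}
The last assertion follows from $\tr{Ex}=\lim_k\tr{pM^k(x)}$.

(iii) The lower bound holds because $\tr{QM^k(\rho-E\rho)}=\tr{Q\rho}$. With $w_k:=M^k(\rho)-pM^k(\rho)p$ we have
$$M^k(\rho-E\rho)=(\id-E_0)\big(pM^k(\rho)p\big)+w_k-Ew_k.$$
The first term tends to zero under further powers of $M$, so the limit in (iii) is at most $\norm{w_k}_1+\norm{Ew_k}_1$. Now let $k\to\infty$ and use Eqs.(\ref{eq:gentle}) and (\ref{eq:Etail}).

(iv) If the Ces\`aro means of a state $\rho$ converge to $\rho_\infty$, then $\rho_\infty\in\cR$ and $\tr{Q\rho}=\tr{Q\rho_\infty}=0$. Conversely, if $Q=0$, then $M^k(\id-E)\to0$ strongly by (iii), and on $\cR$ the means converge because they do so on eigenvectors.
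\end{proof}

Let $dg$ be the normalized Haar measure of $G$. For every $x\in\cR$ for which $g\mapsto gx$ is a continuous map into $\cY$, we define the \emph{Zeno generator} by
\begin{equation}\label{eq:Ltilde}
\tilde\cL_tx:=\int_Gg^{-1}E\cL_t\,gx\;dg.
\end{equation}
A peripheral eigenvector with eigenvalue $\lambda$ satisfies $gx=\chi(g)x$ for the unique character $\chi$ of $G$ with $\chi(m)=\lambda$. If it lies in $\cY$, then $\tilde\cL_tx=P_\lambda\cL_tx$, where $P_\lambda:=\int_G\overline{\chi(g)}\,gE\,dg$ projects onto the eigenspace of $\lambda$. So Eq.(\ref{eq:Ltilde}) extends the generator $\sum_\lambda P_\lambda\cL P_\lambda$ of \cite{Burgarth.2020}. We write $P:=\int_G gE\,dg$ for the projection onto the fixed points. If $M^k$ converges strongly, then $G$ is trivial and the limit is $E=P$.

We call a curve $x:[0,\tau]\to\cR$ \emph{regular} if it is an indefinite integral of an integrable function $x':[0,\tau]\to\cR$ and if $(t,g)\mapsto gx(t)$ is a continuous map into $\cY$. For bounded generators the second requirement follows from the first.

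\section{Time-independent case}\label{sec:t_indep}
\begin{theorem}[Zeno effect without mixing]\label{thm:1}
Let $M$ be a quantum operation and $\cL$ the generator of a strongly continuous semigroup of quantum operations. Suppose that the evolution is closed or that $M$ is mean ergodic. If $\cL$ is bounded, then for all $\tau>0$ and all states $\rho$ with $\tr{Q\rho}=0$:
\begin{equation}\label{eq:thm1}
\norm{\left(Me^{\tau\cL/n}\right)^n\rho-M^ne^{\tau\tilde\cL}E\rho}_1\to0\qquad\text{for }n\to\infty.
\end{equation}
If $\cL$ is unbounded, let $\cD$ be the span of a set of peripheral eigenvectors in its domain such that $\tilde\cL|_\cD$ has a closure, again denoted by $\tilde\cL$, that generates a strongly continuous semigroup on $\overline{\cD}$. Then the same holds whenever $E\rho\in\overline{\cD}$.
\end{theorem}
The condition $\tr{Q\rho}=0$ holds for all invariant states, and for all states if $M$ is mean ergodic. By Lem.\ref{lem:structure}(iii) it is necessary already for $\cL=0$.

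The proof consists of four Lemmas. The first two concern $M$ alone. The other two are stated for time-dependent generators, so that we can use them again in Sec.\ref{sec:t_dep}. We begin with the fact that replaces mean ergodicity. Its proof adapts the Hilbert space argument that is standard in the presence of a faithful invariant state (cf.~\cite{Kuemmerer.1979}).

\begin{lemma}\label{lem:corner}
If $qxq=0$, $Ex=0$ and $|\lambda|=1$, then $\frac1N\sum_{k=0}^{N-1}\lambda^{-k}M^kx\to0$ in trace norm.
\end{lemma}
\begin{proof}
Let $\cK$ be the Hilbert space of Hilbert--Schmidt operators $y$ with $y=yp$. The map $J:\cK\to\cT p$, $Jy:=y\sigma^{1/2}$, is bounded and injective and has dense range. For $y\in\cK$ and $b\in\cB(\cH)$, Cauchy--Schwarz and $M\sigma=\sigma$ give
\begin{align*}
\big|\tr{bM(Jy)}\big|&=\Big|\sum_i\tr{(\sigma^{1/2}K_i^*b)(K_iy)}\Big|\\
&\leq\tr{b^*M(\sigma)b}^{1/2}\,\tr{y^*M^*(\1)y}^{1/2}\leq\lVert b^*\sigma^{1/2}\rVert_2\norm{y}_2.
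\end{align*}
By the Riesz representation theorem there is a $z\in\cK$ with $\norm{z}_2\leq\norm{y}_2$ and $\tr{bM(Jy)}=\tr{\sigma^{1/2}bz}$ for all $b$. That is, $MJy=Jz$. Hence $MJ=JC$ for a linear contraction $C$ on $\cK$.

Von Neumann's mean ergodic theorem for $\bar\lambda C$ now shows that the means in the statement converge on $J\cK$. By density they converge on $\cT p$ and, by taking adjoints, on $p\cT$. So they converge for $x=xp+pxq$. The limit satisfies $Mx_\infty=\lambda x_\infty$, so that $x_\infty=Ex_\infty$. This is zero since $E$ commutes with $M$ and $Ex=0$.
\end{proof}

To keep track of the rotation inside $\cR$, we work in the Banach space $\cZ$ of continuous functions $f:G\to\cT$ with the supremum norm. We define
\begin{align*}
(\hat Mf)(g)&:=Mf(m^{-1}g),& \av{f}&:=\int_Gg^{-1}Ef(g)\,dg,\\
(\Gamma_kf)(g)&:=q\,(\hat M^kf)(g)\,q,& f^\circ(g)&:=f(g)-g\av{f},
\end{align*}
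and note that $\av{\hat Mf}=\av{f}$ and $\av{f^\circ}=0$. Let $\cN$ be the closure of $(\id-\hat M)\cZ$. It contains $f-\hat M^kf$ for all $f$ and $k$, and therefore every $f$ whose Ces\`aro means under $\hat M$ tend to zero.

\begin{lemma}\label{lem:decomposition}
For every $f\in\cZ$ we have $\dist(f^\circ-\Gamma_kf,\cN)\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
We first show that $\Gamma_0f=0$ implies $f^\circ\in\cN$. The characters span a dense subspace of $C(G)$, and $f\mapsto f^\circ$ is bounded and linear. So it suffices to consider $f(g)=\chi(g)x$ with a character $\chi$ and $qxq=0$. Splitting $x=(x-Ex)+Ex$, we may also assume that either $Ex=0$ or $x$ is a peripheral eigenvector.

In the first case $f^\circ=f$ and $(\hat M^kf)(g)=\chi(g)\chi(m)^{-k}M^kx$, so Lem.\ref{lem:corner} gives $f\in\cN$. In the second case let $\lambda$ be the eigenvalue. If $\chi(m)=\lambda$, then $f^\circ=0$. Otherwise $f^\circ=f$ by orthogonality of characters, and $f\in\cN$ because it is an eigenvector of $\hat M$ with eigenvalue $\lambda/\chi(m)\neq1$.

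For general $f$, this shows $(\hat M^kf-\Gamma_kf)^\circ\in\cN$. Also $f^\circ-(\hat M^kf)^\circ=f-\hat M^kf\in\cN$. Hence $f^\circ-(\Gamma_kf)^\circ\in\cN$, and
$$\dist(f^\circ-\Gamma_kf,\cN)\leq\norm{\av{\Gamma_kf}}_1\leq\sup_{x\in f(G)}\norm{E\big(qM^k(x)q\big)}_1.$$
This tends to zero by Lem.\ref{lem:structure}(ii), since strong convergence of contractions is uniform on the compact set $f(G)$.
\end{proof}

Next, let $W_n(r)$ be the intercepted evolution from time $r$ to time $\tau$. That is, $W_n(\tau):=\id$ and
$$W_n(r):=W_n(t_{k+1})MT_{[t_{k+1},r]}\qquad\text{for }r\in[t_k,t_{k+1}),$$
so that $W_n(0)=T_n$. For $F\in L^1([0,\tau];\cZ)$ we set
$$S_nF:=\int_0^\tau W_n(r)\,F_r\big(m^{\lfloor r/h\rfloor}\big)\,dr.$$
For $u\in\cZ$, let $\eta_h(u)$ be the supremum of $\norm{(T_{[t,s]}-\id)u(g)}_1$ over $g\in G$ and $0\leq t-s\leq h$. Strong continuity and compactness imply $\eta_h(u)\to0$ as $h\to0$. The second bound in the next Lemma is a version of the corrector argument of \cite{Kurtz.1973}.

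\begin{lemma}\label{lem:averaging}
For $F\in L^1([0,\tau];\cZ)$, the quantity $\limsup_n\norm{S_nF}_1$ is bounded by each of
$$\int_0^\tau\!\!\int_G\norm{F_t(g)}_1dg\,dt\qquad\text{and}\qquad\int_0^\tau\dist(F_t,\cN)\,dt.$$
\end{lemma}
\begin{proof}
All three expressions are seminorms dominated by the $L^1$-norm, and the last two are additive over disjoint time intervals. Since step functions are dense, we may assume that $F_t=f$ on an interval $[a,b)$ and $F_t=0$ elsewhere.

For $\varphi\in C(G)$, the means $\frac1N\sum_{k<N}\varphi(m^kg)$ converge to $\int_G\varphi$ uniformly in $g$, because this is true for characters. Applied to $\varphi(g)=\norm{f(g)}_1$ and combined with $\norm{W_n(r)}\leq1$, this proves the first bound.

For the second it suffices to show $S_nF\to0$ if $f=u-\hat Mu$. Put $v_k:=W_n(t_k)Mu(m^{k-1})$. For $r\in[t_k,t_{k+1})$ the definition of $W_n$ gives
$$\norm{W_n(r)u(m^k)-v_{k+1}}_1\leq\eta_h(u),\qquad\norm{W_n(r)Mu(m^{k-1})-v_k}_1\leq2\eta_h(\hat Mu).$$
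Up to these errors the integrand of $S_nF$ equals $v_{k+1}-v_k$, which telescopes over the intervals $[t_k,t_{k+1})$ contained in $[a,b)$. At most two further intervals meet $[a,b)$. Hence
$$\norm{S_nF}_1\leq\tau\big(\eta_h(u)+2\eta_h(\hat Mu)\big)+6h\norm{u},$$
which tends to zero.
\end{proof}

By Eq.(\ref{eq:triangular}), the sequence $\norm{qM^k(y)q}_1$ is non-increasing. Its limit $\nu(y)$ is a seminorm on $\cT$ with
\begin{equation}\label{eq:nu}
\nu(y)=\tr{Qy}\qquad\text{whenever }qyq\geq0.
\end{equation}

\begin{lemma}\label{lem:main}
If $x$ is a regular curve and $f_t(g):=\cL_t\,gx(t)$, then
\begin{equation}\label{eq:main}
\begin{split}
\limsup_{n\to\infty}\norm{T_nx(0)-M^nx(\tau)}_1\leq{}&\int_0^\tau\big\lVert\tilde\cL_tx(t)-x'(t)\big\rVert_1\,dt\\
&+\int_0^\tau\!\!\int_G\nu\big(f_t(g)\big)\,dg\,dt.
\end{split}
\end{equation}
The last term vanishes if the evolution is closed or $M$ is mean ergodic.
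\end{lemma}
\begin{proof}
Put $F_t(g):=f_t(g)-gx'(t)$. Both $f$ and $F$ belong to $L^1([0,\tau];\cZ)$: they are measurable in $t$ for each $g$, the space $\cZ$ is separable, and $\norm{f_t}$ is bounded by a multiple of $\ell(t)$. For a partition $(r_i)$ of $[s,t]$, Eq.(\ref{eq:generator}) gives
$$T_{[t,r_i]}gx(r_i)-T_{[t,r_{i+1}]}gx(r_{i+1})=\int_{r_i}^{r_{i+1}}\!\big(T_{[t,r]}\cL_rgx(r_i)-T_{[t,r_{i+1}]}gx'(r)\big)dr.$$
Summing over $i$ and refining the partition, we obtain by dominated convergence
\begin{equation}\label{eq:duhamel}
T_{[t,s]}gx(s)-gx(t)=\int_s^tT_{[t,r]}F_r(g)\,dr.
\end{equation}
Now choose $[s,t]=[t_k,t_{k+1}]$ and $g=m^k$, and apply $W_n(t_{k+1})M$. The left-hand side becomes $W_n(t_k)m^kx(t_k)-W_n(t_{k+1})m^{k+1}x(t_{k+1})$, so that the sum over $k$ yields
\begin{equation}\label{eq:exact}
T_nx(0)-M^nx(\tau)=S_nF.
\end{equation}
Since $\av{f_t}=\tilde\cL_tx(t)$, we have for every $j$
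$$F_t(g)=g\big(\tilde\cL_tx(t)-x'(t)\big)+(\Gamma_jf_t)(g)+(f_t^\circ-\Gamma_jf_t)(g).$$
We apply the first bound of Lem.\ref{lem:averaging} to the first two terms and the second bound to the third term. As $j\to\infty$, invariance of the Haar measure gives
$$\int_G\norm{(\Gamma_jf_t)(g)}_1dg=\int_G\norm{qM^j\big(f_t(g)\big)q}_1dg\to\int_G\nu\big(f_t(g)\big)\,dg,$$
while $\dist(f_t^\circ-\Gamma_jf_t,\cN)\to0$ by Lem.\ref{lem:decomposition}. Both quantities are at most $3\norm{f_t}$, so Eq.(\ref{eq:main}) follows by dominated convergence.

If $M$ is mean ergodic, then $Q=0$. So $\nu$ vanishes on positive operators by Eq.(\ref{eq:nu}), and thus everywhere. For the other case, let $s<\tau$ be a Lebesgue point of $F$. We multiply Eq.(\ref{eq:duhamel}) from the left by $q$, which annihilates $\cR$, and find
\begin{equation}\label{eq:boundary}
qf_s(g)=\lim_{t\downarrow s}\frac{q\,T_{[t,s]}\big(gx(s)\big)}{t-s}\qquad\text{for almost all $s$ and all $g$.}
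\end{equation}
If the evolution is closed, the numerator is unchanged under right multiplication by the projection $U_{t,s}pU_{t,s}^*$. These projections converge strongly to $p$, and the limit in Eq.(\ref{eq:boundary}) is in trace norm. Hence $qf_s(g)=qf_s(g)p$, so that $qf_s(g)q=0$ and $\nu(f_s(g))=0$.
\end{proof}

It remains to account for the part of the initial state outside $\cR$. For fixed $k$, the product of the first $k$ factors $MT_{[t_{j+1},t_j]}$ of $T_n$ converges strongly to $M^k$. So $\limsup_n\norm{T_ny}_1\leq\norm{M^ky}_1$ for all $y$ and $k$, and Lem.\ref{lem:structure}(iii) gives for every state
\begin{equation}\label{eq:layer}
\limsup_{n\to\infty}\norm{T_n(\rho-E\rho)}_1\leq2\,\tr{Q\rho}^{1/2}.
\end{equation}

\begin{proof}[Proof of Thm.\ref{thm:1}]
The bounded case is the special case in which $\cD$ is the span of all peripheral eigenvectors. Let $\cY$ be the domain of $\cL$. Then every continuous, piecewise linear curve with nodes in $\cD$ is regular.

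Fix $x_0\in\cD$ and $\delta>0$. The curve $u(t):=e^{t\tilde\cL}x_0$ is continuously differentiable with $u'=\tilde\cL u$, so its linear interpolation $w$ on a fine grid satisfies $\lVert\tilde\cL w-w'\rVert_1\leq\delta$ between the nodes. As $\cD$ is a core, we can move the nodes into $\cD$ by arbitrarily small amounts in the graph norm of $\tilde\cL$. This produces a regular curve $x$ with $x(0)=x_0$, $\norm{x(\tau)-u(\tau)}_1\leq\delta$ and $\lVert\tilde\cL x-x'\rVert_1\leq2\delta$. Lem.\ref{lem:main} gives
$$\limsup_{n\to\infty}\big\lVert T_nx_0-M^ne^{\tau\tilde\cL}x_0\big\rVert_1\leq(2\tau+1)\delta.$$
So the left-hand side vanishes for $x_0\in\cD$, and by uniform boundedness for $x_0\in\overline\cD$. Taking $x_0=E\rho$ and using Eq.(\ref{eq:layer}) completes the proof.
\end{proof}

Let us see what the hypothesis on $\cD$ means for $\cL=-i[H,\cdot\,]$ with $H$ self-adjoint. A state with $\lVert H\rho^{1/2}\rVert_2<\infty$, i.e., with finite energy variance, lies in the domain of $\cL$, because $t\mapsto e^{-itH}\rho^{1/2}$ is then differentiable in Hilbert--Schmidt norm. The fixed points of $M$ are spanned by the invariant states, as the proof of Lem.\ref{lem:structure}(i) shows. If they form a finite-dimensional space and all invariant states have finite variance, we may take this space as $\cD$. In particular, \emph{a channel with a unique invariant state freezes this state under every Hamiltonian for which the state has finite variance.} An example that is not mean ergodic is $M(x)=KxK^*$ with $K|0\rangle=|0\rangle$ and $K|j\rangle=|j+1\rangle$ for $j\geq1$, where $Q=\1-\kb00$.

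In Thm.\ref{thm:1} the variance cannot be replaced by a lower moment. Let $M(x)=BxB$ with $B=2\kb\psi\psi-\1$ for a unit vector $\psi$. Then $P=(\id+M)/2$, and if $\psi$ has finite variance, the theorem with $\cD=\mathbb{C}\kb\psi\psi$ shows that $\psi$ is frozen. The following example hides Grover's rotation \cite{Grover.1997} in the tail of the energy distribution. Let $(e_j)_{j\geq0}$ be an orthonormal basis, $He_0=0$, and for $j\geq1$
$$n_j:=2^{3^j},\qquad He_j=\pi n_je_j,\qquad\langle e_j,\psi\rangle=\frac{\pi}{4n_j}.$$
All energy moments of order less than two are finite, and the mean is $\mu=\frac{\pi^3}{16}\sum_jn_j^{-1}<\frac12$. Write $\psi=\cos(\theta_j)\phi_j+\sin(\theta_j)e_j$ with a unit vector $\phi_j\perp e_j$ and $0<\theta_j<\pi/2$. Put $X_j:=\kb{e_j}{\phi_j}-\kb{\phi_j}{e_j}$, let $B_j$ be $+1$ on the plane spanned by $\phi_j,e_j$ and $-1$ on its orthogonal complement, and let $H_j$ be $H$ truncated to $e_0,\ldots,e_{j-1}$. For $n=n_j$ we have $e^{-iH/n}=(\1-2\kb{e_j}{e_j})e^{-iH_j/n}$ and $B(\1-2\kb{e_j}{e_j})=B_je^{2\theta_jX_j}$. Hence
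$$\big(Be^{-iH/n}\big)^2=e^{2\theta_jX_j}\,e^{-iB_jH_jB_j/n}\,e^{2\theta_jX_j}\,e^{-iH_j/n}.$$
The four exponents are skew-adjoint with norm $\mathcal{O}(n_{j-1}/n_j)$, so the usual estimate for Lie's product formula gives
$$\big(Be^{-iH/n}\big)^n=\exp\Big(2n\theta_jX_j-\tfrac i2(H_j+B_jH_jB_j)\Big)+\mathcal{O}\big(n_{j-1}^2/n_j\big).$$
The operator $\frac12(H_j+B_jH_jB_j)$ leaves the plane invariant and has norm $\langle\phi_j,H_j\phi_j\rangle\to\mu$ on it. Since $2n_j\theta_j\to\pi/2$ and $\phi_j\to\psi$, we conclude that $\limsup_j|\langle\psi,(Be^{-iH/n_j})^{n_j}\psi\rangle|\leq\mu$. So $\psi$ is not frozen.

\section{Time-dependent case}\label{sec:t_dep}
We now return to a general evolution as in Eq.(\ref{eq:generator}). We also drop the alternative ``closed or mean ergodic'' and the condition on the initial state. By a \emph{regular solution} of the Zeno equation
\begin{equation}\label{eq:zeno}
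\partial_t\tilde\rho(t)=\tilde\cL_t\big(\tilde\rho(t)\big),\qquad\tilde\rho(0)=E(\rho_0),
\end{equation}
we mean a regular curve with this initial value that satisfies the differential equation almost everywhere. For bounded generators a regular solution always exists. In that case $t\mapsto\tilde\cL_t\in\cB(\cR)$ is strongly measurable with norm at most $\ell(t)$, and the solution is given by the Dyson series.

\begin{theorem}[Zeno effect for arbitrary operations]\label{thm:2}
Let $M$ be any quantum operation, $\rho_0$ any state, and $\tilde\rho$ a regular solution of Eq.(\ref{eq:zeno}). Then
$$\epsilon:=\tr{Q\rho_0}\qquad\text{and}\qquad\Delta:=\int_0^\tau\!\!\int_G\tr{Q\,\cL_t\big(g\tilde\rho(t)\big)}dg\,dt$$
are non-negative, and
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\norm{T_n\rho_0-M^n\tilde\rho(\tau)}_1\leq\Delta+2\sqrt\epsilon.
\end{equation}
We have $\Delta=0$ if the evolution is closed, and $\Delta=\epsilon=0$ if $M$ is mean ergodic. If $M$ and all $T_{[t,s]}$ are channels, then for every $n$
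\begin{equation}\label{eq:lower}
\norm{T_n\rho_0-M^n\tilde\rho(\tau)}_1\geq1-\tr{\tilde\rho(\tau)}=\Delta+\epsilon.
\end{equation}
In this case the error tends to zero if and only if $\tr{\tilde\rho(\tau)}=1$, and Eq.(\ref{eq:intro}) holds whenever $\epsilon=0$.
\end{theorem}
If $M^k\to P$ strongly, the theorem says that $T_n\rho_0\to\tilde\rho(\tau)$ with $\tilde\cL_t=P\cL_t$. This contains Thm.2 of \cite{Moebus.2019}. Apart from Lem.\ref{lem:main}, the proof needs only that the Zeno equation preserves positivity:

\begin{lemma}\label{lem:positive}
Let $x$ be a regular curve with $x'(t)=\tilde\cL_tx(t)$ almost everywhere. Then $\norm{x(t)}_1\leq\norm{x(0)}_1$, and $x(0)\geq0$ implies $x(t)\geq0$. In particular, regular solutions are unique.
\end{lemma}
\begin{proof}
The maps $A_{[t,s]}:=\int_Gg^{-1}ET_{[t,s]}\,g\,dg$ are positive contractions on $\cR$. In the notation of Lem.\ref{lem:main} we now have $F_r=f_r^\circ$ and so $\av{F_r}=0$. Applying $g^{-1}E$ to Eq.(\ref{eq:duhamel}) and integrating over $G$ therefore gives
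$$A_{[t,s]}x(s)-x(t)=\int_s^t\!\!\int_Gg^{-1}E\big(T_{[t,r]}-\id\big)F_r(g)\,dg\,dr.$$
For a partition $0=r_0<\ldots<r_j=t$ of mesh $\delta$, a telescopic sum yields
$$\norm{A_{[r_j,r_{j-1}]}\cdots A_{[r_1,r_0]}x(0)-x(t)}_1\leq\int_0^t\eta_\delta(F_r)\,dr.$$
Since $\eta_\delta(F_r)\leq2\norm{F_r}$, the right-hand side vanishes as $\delta\to0$ by dominated convergence. So $x(t)$ is a limit of images of $x(0)$ under positive contractions.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:2}]
We use the notation of Lem.\ref{lem:main} with $x=\tilde\rho$. By Lem.\ref{lem:positive}, all $g\tilde\rho(s)$ are positive. Multiplying Eq.(\ref{eq:boundary}) by $q$ from the right thus shows that $qf_s(g)q\geq0$ for almost all $s$ and all $g$. By Eq.(\ref{eq:nu}), the last term in Eq.(\ref{eq:main}) equals $\Delta$. In particular $\Delta\geq0$, with equality if the evolution is closed or $M$ is mean ergodic. In the latter case $\epsilon=0$ by Lem.\ref{lem:structure}(iv). The first term on the right of Eq.(\ref{eq:main}) is zero, and adding Eq.(\ref{eq:layer}) proves Eq.(\ref{eq:upper}).

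Now suppose that all maps are channels. The inequality in Eq.(\ref{eq:lower}) follows by taking the trace. For the equality, we take the trace of Eq.(\ref{eq:duhamel}) on $[0,\tau]$, average over $G$, and use Lem.\ref{lem:structure}(ii):
$$\tr{\tilde\rho(0)}-\tr{\tilde\rho(\tau)}=\int_0^\tau\!\!\int_G\big(\tr{EF_r(g)}+\tr{QF_r(g)}\big)\,dg\,dr.$$
The first summand averages to $\tr{\av{F_r}}=0$. The second equals $\tr{Qf_r(g)}$ because $Q$ annihilates $\cR$. So the right-hand side is $\Delta$, while $\tr{\tilde\rho(0)}=1-\epsilon$.
\end{proof}

For a bounded time-independent generator in Lindblad form \cite{Lindblad.1976},
$$\cL(x)=-i[H,x]+\sum_j\Big(V_jxV_j^*-\tfrac12\{V_j^*V_j,x\}\Big),$$
the criterion becomes algebraic: no jump may lead from the support of the invariant states to a state that can escape.

\begin{corollary*}
Let $M$ be a channel that has an invariant state, and let $\tau>0$. Then Eq.(\ref{eq:thm1}) holds for all invariant states if and only if $QV_jp=0$ for all $j$. It holds for all invariant states and all bounded Lindblad generators if and only if $M$ is mean ergodic.
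\end{corollary*}
\begin{proof}
For $x\in p\cT p$ we have $\tr{Q\cL x}=\sum_j\tr{QV_jxV_j^*}$, so the condition implies $\Delta=0$. If it fails, take $\rho_0=\sigma$. The integrand of $\Delta$ is continuous and non-negative, and at $t=0$ it equals $\sum_j\lVert Q^{1/2}V_j\sigma^{1/2}\rVert_2^2>0$. Hence $\Delta>0$. Finally, as $p\neq0$, we have $QVp=0$ for all $V\in\cB(\cH)$ if and only if $Q=0$.
\end{proof}

The failure for $Q\neq0$ cannot in general be repaired by choosing another limit. Let $\omega$ be a state and $\cL(x)=\tr{x}\omega-x$. For a channel $M$ and an invariant state $\rho_0$, induction gives
\begin{equation}\label{eq:reset}
T_n\rho_0=e^{-\tau}\rho_0+(1-e^{-h})\sum_{k=1}^ne^{-(k-1)h}M^k\omega.
\end{equation}
Thus $\norm{(\id-M)T_n\rho_0}_1\leq2h$, so every cluster point is invariant and is annihilated by $Q$. But $\tr{QT_n\rho_0}=(1-e^{-\tau})\tr{Q\omega}$ for all $n$. If $\tr{Q\omega}>0$, then $T_n\rho_0$ has no convergent subsequence.

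\section{Finitely many interceptions}\label{sec:rates}
The identity in Eq.(\ref{eq:exact}) also controls the error for finite $n$. In this section $M$ has no peripheral eigenvalue other than $1$, so that $G$ is trivial and $E=P$, and the bound $\ell$ in Eq.(\ref{eq:generator}) is constant. We set $\norm{y}_\cY:=\infty$ for $y\notin\cY$.

\begin{theorem}[Rate of convergence]\label{thm:3}
Let $\rho_0\in\cT$, let $\tilde\rho$ be a regular solution of Eq.(\ref{eq:zeno}), and suppose that
$$a_k:=\norm{M^k(\id-P)\rho_0}_\cY,\qquad b_k:=\sup_{t\in[0,\tau]}\norm{M^k(\id-P)\cL_t\tilde\rho(t)}_\cY$$
are finite. Then for all $n$:
\begin{equation}\label{eq:rate}
\norm{T_n\rho_0-\tilde\rho(\tau)}_1\leq a_n+\frac{\tau\ell}{n}\sum_{k=0}^{n-1}a_k+\frac{\tau(1+\tau\ell)}{n}\sum_{k=0}^nb_k.
\end{equation}
\end{theorem}
\begin{proof}
By Eq.(\ref{eq:exact}),
$$T_n\rho_0-\tilde\rho(\tau)=W_n(0)(\id-P)\rho_0+\int_0^\tau W_n(r)(\id-P)\cL_r\tilde\rho(r)\,dr.$$
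For $r\in[t_{n-j},t_{n-j+1})$, the map $W_n(r)$ is a product of $j$ factors $MT_{[t,s]}$ with $t-s\leq h$, and $\norm{(T_{[t,s]}-\id)y}_1\leq h\ell\norm{y}_\cY$ by Eq.(\ref{eq:generator}). Replacing these propagators by $\id$ one at a time, starting with the earliest, gives
$$\norm{W_n(r)y}_1\leq\norm{M^jy}_1+h\ell\sum_{k=0}^{j-1}\norm{M^ky}_\cY.$$
So the first term above has norm at most $a_n+h\ell\sum_{k<n}a_k$, and the integral has norm at most $h\sum_{j=1}^nb_j+\tau h\ell\sum_{k<n}b_k$.
\end{proof}

The error is thus governed by the Ces\`aro mean of the mixing speed, and it is $\mathcal{O}(1/n)$ for bounded generators whenever $(a_k)$ and $(b_k)$ are summable. Here we use that $(a_k)$ is then non-increasing. We mention two cases with bounded generators.

First, let $\norm{M^k(\id-P)}\leq c\,\delta^k$ for all $k\geq0$ and some $\delta<1$, as is the case under the spectral condition of \cite{Moebus.2019}. By Lem.\ref{lem:positive}, $a_k\leq c\,\delta^k$ and $b_k\leq c\ell\delta^k$ if $\norm{\rho_0}_1\leq1$. Hence
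$$\sup_{\norm{\rho_0}_1\leq1}\norm{T_n\rho_0-\tilde\rho(\tau)}_1\leq c\,\delta^n+\frac{c\,\tau\ell\,(2+\tau\ell)}{(1-\delta)\,n}.$$
This is a bound in operator norm that needs no continuity of $t\mapsto\cL_t$.

Second, let $M$ be the photon loss channel that multiplies coherent amplitudes by $\delta\in(0,1)$, and let $\mathsf{N}$ be the number operator. By \cite{Salzmann.2024}, every state satisfies $\norm{M^k\rho-\kb00}_1\leq4\delta^k\,\tr{(\mathsf{N}+\1)\rho}$. For a trace-preserving evolution, $\tilde\rho(t)=\kb00$. Splitting $\cL_t(\kb00)$ into its positive and negative parts, we obtain the rate $\mathcal{O}(1/n)$ whenever $\tr{\mathsf{N}\rho_0}$ and $\sup_t\tr{\mathsf{N}\,\big|\cL_t(\kb00)\big|}$ are finite.

The order of the last term in Eq.(\ref{eq:rate}) is optimal for every speed of mixing. Given any null sequence $2\geq\beta_0\geq\beta_1\geq\ldots$, let $\omega$ be the diagonal state on $\ell^2(\mathbb{N}_0)$ with $\sum_{j>k}\langle j|\omega|j\rangle=\beta_k/2$. Let $M$ measure in the basis $(|j\rangle)$ and then prepare $|\max(j-1,0)\rangle$, and take $\rho_0=\kb00$ and $\cL$ as in Eq.(\ref{eq:reset}). Then $\tilde\rho(t)=\rho_0$, $a_k=0$ and $b_k=\beta_k$, and Eq.(\ref{eq:reset}) gives
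$$\norm{T_n\rho_0-\tilde\rho(\tau)}_1=(1-e^{-h})\sum_{k=1}^ne^{-(k-1)h}b_k\geq\frac{\tau e^{-\tau}}{n}\sum_{k=1}^nb_k.$$

\section{Discussion}\label{sec:discussion}
We close with the limits of these results and the questions they leave open.

The proofs in \cite{Moebus.2019,Becker.2021} work for contractions on any Banach space. Ours do not: complete positivity enters in Lem.\ref{lem:structure} and Lem.\ref{lem:corner}, and it is what allows us to assume nothing further about $M$. The convergence in Thm.\ref{thm:1} and Thm.\ref{thm:2} holds state by state. It cannot be uniform in general, since for $\cL=0$ this would force $\norm{M^n(\id-E)}\to0$, which fails for the channel in the last example.

For unbounded generators, solvability of the Zeno equation is an assumption. The example in Sec.\ref{sec:t_indep} shows that finite mean energy is not enough for general $M$. For projective measurements and semibounded Hamiltonians, conditions on the form domain are studied in \cite{Exner.2021}, and our theorems do not contain the results of that work. It would be interesting to know for which other operations such conditions suffice.

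Thm.\ref{thm:3} does not treat peripheral eigenvalues different from $1$. For finitely many isolated ones, rates are given in \cite{Becker.2021,Moebus.2023}. For infinitely many, one would have to control the small divisors $1-\lambda/\chi(m)$ in the proof of Lem.\ref{lem:decomposition}.

Finally, if $\Delta>0$, then Thm.\ref{thm:2} determines how much weight leaves the Zeno dynamics, but not what becomes of it. As Eq.(\ref{eq:reset}) shows, the free evolution may return part of this weight to $\cR$. A description of the returning part would require a notion of boundary for $M$, which we have not attempted to develop.

\begin{thebibliography}{99}

\bibitem{Misra.1977}
B.~Misra and E.~C.~G. Sudarshan, ``The Zeno's paradox in quantum theory,'' {\em J. Math. Phys.}, vol.~18, pp.~756--763, 1977.

\bibitem{Itano.1990}
W.~M. Itano, D.~J. Heinzen, J.~J. Bollinger, and D.~J. Wineland, ``Quantum Zeno effect,'' {\em Phys. Rev. A}, vol.~41, pp.~2295--2300, 1990.

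\bibitem{Moebus.2019}
T.~M\"obus and M.~M. Wolf, ``Quantum Zeno effect generalized,'' {\em J. Math. Phys.}, vol.~60, p.~052201, 2019. arXiv:1901.09393.

\bibitem{Li.2013}
Y.~Li, D.~A. Herrera-Mart\'{\i}, and L.~C. Kwek, ``Quantum Zeno effect of general quantum operations,'' {\em Phys. Rev. A}, vol.~88, p.~042321, 2013.

\bibitem{Burgarth.2020}
D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio, and K.~Yuasa, ``Quantum Zeno dynamics from general quantum operations,'' {\em Quantum}, vol.~4, p.~289, 2020.

\bibitem{Becker.2021}
S.~Becker, N.~Datta, and R.~Salzmann, ``Quantum Zeno effect in open quantum systems,'' {\em Ann. Henri Poincar\'e}, vol.~22, p.~3795, 2021. arXiv:2010.04121.

\bibitem{Salzmann.2024}
R.~Salzmann, ``Quantitative quantum Zeno and strong damping limits in strong topology,'' {\em arXiv:2409.06469}, 2024.

\bibitem{Moebus.2023}
T.~M\"obus and C.~Rouz\'e, ``Optimal convergence rate in the quantum Zeno effect for open quantum systems in infinite dimensions,'' {\em Ann. Henri Poincar\'e}, vol.~24, 2023. arXiv:2111.13911.

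\bibitem{Moebus.2024}
T.~M\"obus, ``On strong bounds for Trotter and Zeno product formulas with bosonic applications,'' {\em Quantum}, vol.~8, 2024. arXiv:2404.01422.

\bibitem{Bernad.2016}
J.~Z. Bern\'ad, ``Dynamical control of quantum systems in the context of mean ergodic theorems,'' {\em arXiv:1603.07287}, 2016.

\bibitem{Zimboras.2018}
N.~Barankai and Z.~Zimbor\'as, ``Generalized quantum Zeno dynamics and ergodic means,'' {\em arXiv:1811.02509}, 2018.

\bibitem{Winczewski.2026}
M.~Winczewski, ``Relax, take your time, and mind the exponent: algebraic tails in quantum relaxation,'' {\em arXiv:2611.37750}, 2026.

\bibitem{Kurtz.1973}
T.~G. Kurtz, ``A limit theorem for perturbed operator semigroups with applications to random evolutions,'' {\em J. Funct. Anal.}, vol.~12, pp.~55--67, 1973.

\bibitem{Carbone.2021}
R.~Carbone and F.~Girotti, ``Absorption in invariant domains for semigroups of quantum channels,'' {\em Ann. Henri Poincar\'e}, vol.~22, pp.~2497--2530, 2021.

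\bibitem{Krengel.1985}
U.~Krengel, {\em Ergodic Theorems}. Berlin: de Gruyter, 1985.

\bibitem{Frigerio.1982}
A.~Frigerio and M.~Verri, ``Long-time asymptotic properties of dynamical semigroups on $W^*$-algebras,'' {\em Math. Z.}, vol.~180, pp.~275--286, 1982.

\bibitem{Burgarth.2007}
D.~Burgarth and V.~Giovannetti, ``The generalized Lyapunov theorem and its application to quantum channels,'' {\em arXiv:quant-ph/0605197}, 2006.

\bibitem{Kuemmerer.1979}
B.~K\"ummerer and R.~Nagel, ``Mean ergodic semigroups on $W^*$-algebras,'' {\em Acta Sci. Math. (Szeged)}, vol.~41, pp.~151--159, 1979.

\bibitem{Grover.1997}
L.~K. Grover, ``Quantum mechanics helps in searching for a needle in a haystack,'' {\em Phys. Rev. Lett.}, vol.~79, pp.~325--328, 1997.

\bibitem{Lindblad.1976}
G.~Lindblad, ``On the generators of quantum dynamical semigroups,'' {\em Commun. Math. Phys.}, vol.~48, pp.~119--130, 1976.

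\bibitem{Exner.2021}
P.~Exner and T.~Ichinose, ``Note on a product formula related to quantum Zeno dynamics,'' {\em Ann. Henri Poincar\'e}, vol.~22, pp.~1669--1697, 2021.

\end{thebibliography}

\end{document}
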